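\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{ithm}{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{hyp}[subsubsection]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Cinf}{\widetilde{\cC}(\infty)}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\wotimes}{\widehat{\otimes}}
\DeclareMathOperator{\PGL}{PGL}
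\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Koszul complexes and big $R=\TT$ theorems for completed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gee and Newton showed that, for $\PGL_n$ over a number field, standard
conjectures imply that completed homology is Cohen--Macaulay and that the big
Hecke algebra is a Galois deformation ring. We give a short proof of both
theorems, under the same hypotheses. The flatness of the patched module comes
from applying the acyclicity lemma to a Koszul complex, and the finiteness of
the patched complex comes from lifting a basis.
\end{abstract}

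\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we give a simpler proof of the two main theorems of Gee and
Newton~\cite{GN} on completed homology for $\PGL_n$ over a number field~$F$.
The second of these identifies a big Hecke algebra with a Galois deformation
ring. It applies even when the defect $l_0$ is positive, in which case classical
points are not expected to be dense in deformation space.

Both theorems concern a patched complex. Its construction in~\cite{GN} draws on
the patching of complexes~\cite{CG,KT}, the patching of completed
homology~\cite{CEGGPS}, and Scholze's use of ultrafilters~\cite{Sch}. The
resulting module is not finitely generated over the patched deformation ring, so
the freeness argument of Diamond~\cite{Dia} and Fujiwara is not available. Gee
and Newton therefore carry part of the theory of Cohen--Macaulay modules over to
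Iwasawa algebras, ending with a miracle flatness criterion
\cite[Prop.~A.30]{GN}. The later accounts known to us, such as~\cite{Pas}, start
from that criterion. We will see that it is enough to count the length of one
complex.

We need some notation for the statements. Let
$K_0=\prod_{v|p}\PGL_n(\cO_{F_v})$, let $K_1$ be a Sylow pro-$p$ subgroup, and
let $\cO$ be a $p$-adic coefficient ring with residue field~$k$. Fix a tame level
$U^p$ and a maximal ideal $\m$ of the big Hecke algebra $\TT^S(U^p)$, and let $R$
be the corresponding global deformation ring. Patching gives power series rings
\[\cO_\infty=\cO[[x_1,\dots,x_r]]\longrightarrow R_\infty=\cO[[y_1,\dots,y_s]]\]
and a complex $\Cinf$ of $\cO_\infty[[K_0]]$-modules. Put $\ba=(x_1,\dots,x_r)$,
and let $b=(n(n+1)/2-1)[F:\Q]$ be the dimension of a Borel subgroup. Then
$s-r=b-l_0$. We write $\pd$ for projective dimension and $j$ for grade.

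We assume throughout Hypothesis~\ref{hyp}, which follows from the standing
assumptions of \cite[\S4.1]{GN}. It includes the conjectural existence of Galois
representations, and the smoothness of the local deformation rings which makes
$R_\infty$ a power series ring. The following theorems are
\cite[Props.~4.2.1, 4.3.1]{GN}.

\begin{ithm}[Proposition~\ref{prop:CM}]\label{thm:CM}
Assume that
\begin{enumerate}
\item[(a)] $H_i(X_{K_1U^p},k)_\m=0$ unless $q_0\le i\le q_0+l_0$, and
\item[(b)] $j_{\cO[[K_0]]}\bigl(\bigoplus_i\tH_i(X_{U^p},\cO)_\m\bigr)\ge l_0$.
\end{enumerate}
Put $M=\tH_{q_0}(X_{U^p},\cO)_\m$ and $M_\infty=H_{q_0}(\Cinf)$. Then:
\begin{enumerate}
\item $\tH_*(X_{U^p},\cO)_\m$ is concentrated in degree $q_0$, and $M$ is
Cohen--Macaulay over $\cO[[K_0]]$, of grade and projective dimension~$l_0$.
\item $H_*(\Cinf)$ is concentrated in degree $q_0$, and $M_\infty$ is
Cohen--Macaulay over $\cO_\infty[[K_0]]$, of grade and projective
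dimension~$l_0$.
\item $M_\infty$ is Cohen--Macaulay over $R_\infty[[K_0]]$, of grade and
projective dimension~$b$.
\end{enumerate}
\end{ithm}

\begin{ithm}[Proposition~\ref{prop:RT}]\label{thm:RT}
Assume \emph{(a)}, \emph{(b)} and $j_{k[[K_0]]}(M/\m M)\ge b$. Then:
\begin{enumerate}
\item $M_\infty$ is flat over $R_\infty$.
\item The images of $x_1,\dots,x_r$ form a regular sequence in $R_\infty$.
\item The surjections $R_\infty/\ba\to R\to\TT^S(U^p)_\m$ are isomorphisms, and
$M$ is faithfully flat over these rings.
\item These rings are local complete intersections of dimension $1+b-l_0$.
\end{enumerate}
\end{ithm}

The argument for flatness runs as follows. Over $A=\cO_\infty[[K_1]]$ the module
$M_\infty$ has projective dimension at most~$l_0$. The Koszul complex of
$\varpi,y_1,\dots,y_s$ on $M_\infty$, where $\varpi\in\cO$ is a uniformiser, has
length $s+1$. Its homology in degree zero is $M/\m M$, whose grade over $A$ is at
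least
\[b+(r+1)=l_0+(s+1).\]
By the Artin--Rees lemma its other homology groups obey the same bound. This is
exactly the bound under which the acyclicity lemma makes them vanish. Hence
$\Tor_1^{R_\infty}(k,M_\infty)=0$, and $M_\infty$ is a product of copies of
$R_\infty$.

In~\cite{GN}, Theorem~\ref{thm:RT} is deduced from Theorem~\ref{thm:CM}(3) using
the purity of Cohen--Macaulay modules. Theorem~\ref{thm:CM}(3) rests in turn on
Gelfand--Kirillov dimension, on depth for complexes, and on a non-commutative
Auslander--Buchsbaum formula. We use none of these. Our proof of
Theorem~\ref{thm:RT} does not pass through Theorem~\ref{thm:CM}(3), which we
obtain separately from two long exact sequences. We quote only two theorems about
Iwasawa algebras: they are Noetherian, and grade does not drop on passing to a
subquotient. The second is not needed for Theorem~\ref{thm:CM}.

The patching is shorter as well. Lemma~\ref{lem:tower} replaces the arguments
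of~\cite{GN} on minimal resolutions, bounded complexity, and the flatness and
perfectness of inverse limits. We construct the action of $R_\infty$ only on
homology, which is all that the theorems refer to. We do not treat the
applications to the $p$-adic Langlands correspondence in \cite[\S5]{GN}.

The individual tools are not new. The acyclicity lemma is due to Peskine and
Szpiro~\cite{PS}. Its use to concentrate homology in one degree is that of
\cite[Lem.~6.2]{CG} and \cite[Lem.~A.10]{GN}, and in this step we follow Gee and
Newton. Brown~\cite{Bro} used depth, measured by Koszul complexes, to prove a
flatness criterion over central subalgebras of affine algebras. The behaviour of
Koszul homology with respect to Serre classes is familiar in commutative algebra
(see~\cite{DFT}), and so is the splitting of a complex into minimal and
contractible parts, which underlies Lemma~\ref{lem:tower}. The facts about
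Taylor--Wiles primes are due to Khare and Thorne~\cite{KT}. Our contribution is
to combine these so that the dimension theory drops out.

Section~\ref{sec:I} contains the lemma on towers of complexes and the definitions
of the Hecke algebras. In Section~\ref{sec:II} we state the hypotheses and patch.
The theorems are proved in Section~\ref{sec:app}, using the homological algebra
in Appendix~\ref{app}.

\subsection{Notation}
We fix a prime $p>n\ge2$. The ring $\cO$ is the ring of integers of a
sufficiently large finite extension of $\Q_p$, and $\epsilon$ is the cyclotomic
character. For a finite place $v$ of $F$ we write $\varpi_v$ for a uniformiser
and $q_v$ for the size of the residue field.

For a compact $p$-adic analytic group $K$, the rings $\cO[[K]]$ and $k[[K]]$ are
Noetherian~\cite{Laz}, and they are local if $K$ is pro-$p$. We have
$\cO[[K]][[t]]\cong\cO[[K\times\Z_p]]$, so adjoining power series variables gives
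rings of the same kind.

The grade of a finitely generated module $L$ over a Noetherian ring $A$ is
$j_A(L)=\inf\{i:\Ext_A^i(L,A)\ne0\}$. The module is \emph{Cohen--Macaulay} if
exactly one of these groups is non-zero. We call $L$ \emph{perfect of grade $g$}
if $L\neq0$ and $\pd_A L\le g\le j_A(L)$. By the first part of
Lemma~\ref{lem:acyclic} we then have $\pd_AL=j_A(L)=g$, so that $L$ is
Cohen--Macaulay.

\section{Patching I: Towers of complexes and Hecke algebras}\label{sec:I}

\subsection{Towers of flat complexes}
Let $\dots\to A_2\to A_1$ be surjections of finite local rings, not necessarily
commutative, with residue field~$k$. Put $A=\varprojlim A_m$.

\begin{lem}\label{lem:tower}
For $m\ge1$ let $C_m$ be a chain complex of flat $A_m$-modules, and suppose given
isomorphisms $A_m\otimes_{A_{m+1}}C_{m+1}\cong C_m$. Suppose that
$\overline C=k\otimes_{A_1}C_1$ has finite-dimensional total homology. Then there
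are a complex $P$ of finite free $A$-modules and compatible maps
$C_m\to A_m\otimes_AP$ such that:
\begin{enumerate}
\item $k\otimes_AP$ is $H_*(\overline C)$, with zero differential.
\item $\varprojlim C_m\to P$ is a quasi-isomorphism.
\item $H_i(P/\gb P)\cong\varprojlim H_i(C_m/\gb C_m)$ for each closed two-sided
ideal $\gb\subset A$.
\end{enumerate}
\end{lem}
\begin{proof}
If $L$ is a flat $A_m$-module, then any lift of a basis of $k\otimes L$ is a basis
of~$L$. Indeed, the maximal ideal is nilpotent, so Nakayama's lemma holds for all
modules. It shows that the map from the free module is onto, and then, as
$\Tor_1(k,L)=0$, that its kernel is zero.

Choose a homogeneous basis of $\overline C$ of the form
$\{\bar h_\alpha\}\cup\{\bar e_\beta\}\cup\{d\bar e_\beta\}$, where the
$\bar h_\alpha$ are cycles representing a basis of the homology. The transition
maps are onto, so we may lift $\bar h_\alpha,\bar e_\beta$ to homogeneous elements
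$h_\alpha,e_\beta$ of $\varprojlim C_m$. The images of $h_\alpha$, $e_\beta$ and
$de_\beta$ then form a basis of every~$C_m$.

Let $D_m\subset C_m$ be the subcomplex spanned by the $e_\beta$ and $de_\beta$. It
is contracted by the homotopy $de_\beta\mapsto e_\beta\mapsto0$. The complex
$P=\varprojlim C_m/D_m$ is free on the finitely many $h_\alpha$, which gives~(1).
We have exact sequences
\[0\to D_m\to C_m\to A_m\otimes_AP\to0,\]
split in each degree. The splittings and the homotopies are compatible as $m$
varies, so passing to the limit gives~(2). Reducing modulo $\gb$ gives
$H_i(C_m/\gb C_m)\cong H_i(A_m\otimes_AP/\gb P)$. Part~(3) follows, because inverse
limits of finite groups are exact.
\end{proof}

\subsection{Locally symmetric spaces}\label{subsec:spaces}
Let $G=\PGL_n$ and $G_\infty=G(F\otimes_\Q\mathbb R)$, and let
$K_\infty\subset G_\infty$ be a maximal compact subgroup. For compact open
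$U\subset G(\mathbb A_F^\infty)$ put
\[X_U=G(F)\backslash\bigl(G(\mathbb A_F^\infty)/U\times G_\infty/K_\infty\bigr).\]
Set $l_0=\rank G_\infty-\rank K_\infty$ and $q_0=(\dim X_U-l_0)/2$. Fix a finite
set $S$ of finite places containing those above~$p$. Fix
$U^p=\prod_{v\nmid p}U_v$ with $K_0U^p$ neat and $U_v\subset G(\cO_{F_v})$, with
equality for $v\notin S$.

For open $U\subset K_0U^p$ let $\cC(U)$ be the complex of singular chains of $X_U$
with coefficients in~$\cO$. The manifold $X_U$ has the homotopy type of a finite
complex~\cite{BS}. If $U'$ is open and normal in $U$, then $X_{U'}\to X_U$ is a
Galois cover. Thus $\cC(U')$ consists of free $\cO[U/U']$-modules, and its
coinvariants are~$\cC(U)$. Double cosets act on these complexes by transfer and
projection \cite[\S6.2]{KT}. Let $\TT^S$ be the polynomial algebra over $\cO$ on
symbols $T_v^i$, for $v\notin S$ and $1\le i\le n$. We let $T_v^i$ act as the
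double coset of $\diag(\varpi_v,\dots,\varpi_v,1,\dots,1)$, with $i$ entries
$\varpi_v$.

Let $V_m=\ker(K_0\to G(\cO_F/p^m))$, which is contained in $K_1$ for $m\geq1$. Let
$\TT(m)$ be the image of $\TT^S$ in the endomorphisms of $\cC(V_mU^p)/\varpi^m$ in
the derived category of $(\cO/\varpi^m)[K_0/V_m]$-modules. This is a finite ring,
since the coefficient ring and the total homology are finite. The big Hecke
algebra and completed homology are
\[\TT^S(U^p)=\varprojlim_m\TT(m),\qquad
\tH_i(X_{U^p},\cO)=\varprojlim_mH_i(X_{V_mU^p},\cO/\varpi^m).\]
We obtain the same completed homology with coefficients $\cO$ on the right, as
$H_i(X_U,\cO)=\varprojlim_m H_i(X_U,\cO/\varpi^m)$. Coefficients $k$ give
$\tH_i(X_{U^p},k)$.

We will localise chain complexes at maximal ideals of polynomial algebras of
Hecke operators. Such a localisation is a filtered colimit of copies of the
complex. It therefore preserves flatness over any group ring whose action
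commutes with the operators.

\begin{lem}\label{lem:semilocal}
The ring $\TT^S(U^p)$ is a finite product of local rings. For each of its maximal
ideals $\m$ we have $H_*(X_{K_1U^p},k)_\m\ne0$.
\end{lem}
\begin{proof}
We have $\TT^S(U^p)=\prod_\n\varprojlim_m\TT(m)_\n$, where $\n$ runs over the
maximal ideals of $\TT^S$. Each factor is local or zero. It suffices to show that
the factor is zero when $H_*(X_{K_1U^p},k)_\n=0$. In that case
Lemma~\ref{lem:tower}, applied to the complexes $\cC(V_mU^p)_\n/\varpi^m$, gives
$P=0$, so these complexes are acyclic. The idempotent $e\in\TT(m)$ belonging to
$\n$ then kills homology. Hence $1-e$ is an automorphism in the derived category,
and $e=0$.
\end{proof}

In particular, localisation at $\m$ is given by an idempotent and commutes with
the inverse limits above. We also write $\m$ for its preimage in~$\TT^S$.

\subsection{Ultraproducts}\label{subsec:ultra}
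Fix a non-principal ultrafilter $\gF$ on the positive integers. By \emph{almost
all} $N$ we mean all $N$ in some member of~$\gF$. Given modules $L_N$ for large
$N$, let $\prod_\gF L_N$ be their product modulo the sequences which vanish for
almost all~$N$. This functor is exact. On modules over a finite ring it commutes
with tensoring by a finite module, as one sees from a finite presentation. By the
ideal criterion it therefore preserves flatness over such a ring.

If $L$ is finite, then $\prod_\gF L=L$. If $\prod_\gF L_N$ is finite, then almost
all $L_N$ have the same cardinality as it. Finally, every sequence in a profinite
set has a limit along~$\gF$, whose image in any finite quotient agrees with that
of almost all terms.

\section{Patching II: Deformation rings and the patched complex}\label{sec:II}

\subsection{The standing hypotheses}
Fix a maximal ideal $\m\subset\TT^S(U^p)$ with residue field~$k$. Say that a
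Galois representation over a Hecke algebra is \emph{associated} to it if
$\Frob_v$ has characteristic polynomial
$\sum_{i=0}^n(-1)^iq_v^{i(i-1)/2}T_v^iX^{n-i}$, where $T_v^0=1$, at each place $v$
whose operators $T_v^i$ are among the generators of that algebra. We assume the
following; the rings in part~(3) are defined just below.

\begin{hyp}\label{hyp}\leavevmode
\begin{enumerate}
\item There is a totally odd, absolutely irreducible
$\rhobar:G_{F,S}\to\GL_n(k)$ associated to $\TT^S/\m$. The group
$\rhobar(G_{F(\zeta_p)})$ is enormous in the sense of \cite[\S4]{KT}, and
$\rhobar\not\cong\rhobar\otimes\overline\epsilon$.
\item For $v|p$ we have $\Hom_{G_{F_v}}(\rhobar,\rhobar(1))=0$, and $R_v$ denotes
the universal lifting ring of $\rhobar|_{G_{F_v}}$ with determinant
$\epsilon^{n(1-n)/2}$. For the other $v\in S$, the ring $R_v$ is a chosen formally
smooth irreducible component of this lifting ring.
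\item For each Taylor--Wiles datum $Q$, including the empty one, there is a
continuous $\cO[\Delta_Q]$-algebra map $R_Q\to\TT_Q$ which takes the universal
deformation to a representation associated to~$\TT_Q$.
\end{enumerate}
\end{hyp}

A \emph{Taylor--Wiles datum} is a finite set $Q$ of places $v\notin S$ such that
$q_v\equiv1\bmod p$ and $\rhobar(\Frob_v)$ has distinct eigenvalues, with an
ordering $\gamma_{v,1},\dots,\gamma_{v,n}\in k$ of these eigenvalues. Let
$U_0(Q)\subset U^p$ have Iwahori level at the places of~$Q$. Let $\Delta_Q$ be the
maximal $p$-group quotient of the product of these Iwahori subgroups, and put
$U_1(Q)=\ker(U_0(Q)\to\Delta_Q)$. At these levels and for $v\in Q$, the double
cosets of the diagonal matrices above are written $\mathbf U_v^i$. They commute
with each other and with~$\Delta_Q$. Put $\m'=\m\cap\TT^{S\cup Q}$ and
\[\m_Q=\bigl(\m',\ \mathbf U_v^i-\gamma_{v,1}\cdots\gamma_{v,i}\bigr)
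\subset\TT^{S\cup Q}[\mathbf U_v^i:v\in Q,\ 1\le i\le n].\]
The ring $\TT_Q$ is the inverse limit over $m$ of the images of
$\TT^{S\cup Q}[\Delta_Q]$ in the endomorphisms of
$\cC(V_mU_1(Q))_{\m_Q}/\varpi^m$ in the derived category of
$(\cO/\varpi^m)[\Delta_Q\times K_0/V_m]$-modules.

The ring $R_Q$ represents the deformations of $\rhobar$ which have determinant
$\epsilon^{n(1-n)/2}$, are unramified outside $S\cup Q$, and are of type $R_v$ at
each $v\in S$. At $v\in Q$ such a deformation is a sum of characters, ordered by
the $\gamma_{v,i}$. Their restrictions to inertia make $R_Q$ an
$\cO[\Delta_Q]$-algebra. We write $R=R_\emptyset$ and
$\TT=\TT_\emptyset=\TT^S(U^p)_\m$. Then $R_Q\otimes_{\cO[\Delta_Q]}\cO=R$. The map
$R\to\TT$ is onto, because its image is closed and contains the~$T_v^i$.

\begin{rem}
The Galois representations are supplied in~\cite{GN} by Conjectures~3.3.3
and~3.3.7, and the local conditions are Hypothesis~4.1.3 there. Our $R$ and
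$R_\infty$ are called $R_{\overline{\cS}}$ and $\overline R_\infty$ in
\cite[\S4]{GN}. Smoothness of the $R_v$ plays no part in the proof of
Theorem~\ref{thm:CM}(1),(2).
\end{rem}

\subsection{Auxiliary levels}
The rings in the statements of the theorems are defined by the usual choice of
auxiliary primes, which we recall. Let $\cT$ be a power series ring over $\cO$ in
$n^2\#S-1$ variables, so that $\cT\wotimes_\cO R_Q$ is the deformation ring framed
at~$S$. By \cite[Lem.~4.12]{KT} and Poitou--Tate duality (see the proof of
\cite[Thm.~6.29]{KT}), Hypothesis~\ref{hyp}(1) has the following consequence. For
a fixed $q\gg0$ and each $N\ge1$ there is a Taylor--Wiles datum $Q_N$ of $q$
places, all with $q_v\equiv1\bmod p^N$, and there is a surjection
\[R_\infty:=\bigl(\wotimes_{v\in S}R_v\bigr)[[X_1,\dots,X_g]]
\longrightarrow R_N:=\cT\wotimes_\cO R_{Q_N},\]
where $g=(n-1)q+\#S-1-n(n-1)[F:\Q]/2-l_0$. Fix these choices.

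Put $\cO_N=\cT[\Delta_{Q_N}]$ and $\cO_\infty=\cT[[\Z_p^{(n-1)q}]]$, and let $\ba$
be the augmentation ideal of $\cO_\infty$ over~$\cO$. Fix surjections
$\Z_p^{(n-1)q}\to\Delta_{Q_N}$. These make each $R_N$ an $\cO_\infty$-algebra with
$R_N/\ba=R$. Any given open ideal of $\cO_\infty$ contains
$\ker(\cO_\infty\to\cO_N)$ for all large~$N$.

For $v|p$, local duality and the Euler characteristic formula show that $R_v$ is
a power series ring over $\cO$ in $(n^2-1)(1+[F_v:\Q_p])$ variables. For
$v\nmid p$ it is one in $n^2-1$ variables, since each component of the lifting
ring has dimension $n^2$ \cite[Thm.~2.5]{Sho}. Hence
$\cO_\infty=\cO[[x_1,\dots,x_r]]$ with $\ba=(x_1,\dots,x_r)$, and
$R_\infty=\cO[[y_1,\dots,y_s]]$, where $r=n^2\#S-1+(n-1)q$ and
$s=(n^2-1)(\#S+[F:\Q])+g$. Subtracting, we get
\begin{equation}\label{eq:count}
s-r=b-l_0.
\end{equation}

The next lemma comes from \cite[\S5]{KT}. We include the argument in the form that
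we need.

\begin{lem}\label{lem:iwahori}
For each Taylor--Wiles datum $Q$, each open $U_p\subset K_0$ and each $m\geq 1$,
projection induces an isomorphism
\[H_*(X_{U_pU_0(Q)},\cO/\varpi^m)_{\m_Q}\cong H_*(X_{U_pU^p},\cO/\varpi^m)_\m.\]
\end{lem}
\begin{proof}
The homology groups are finite, so the localisations are functorial direct
summands. By the five lemma we may take $m=1$. Put $H=H_*(X_{U_pU^p},k)_{\m'}$ and
$H'=H_*(X_{U_pU_0(Q)},k)_{\m'}$.

Since $q_v=1$ in $k$, the Iwahori--Matsumoto relations identify the Iwahori Hecke
algebra at $Q$ with the group algebra $k[Y\rtimes W]$. Here $W=\prod_{v\in Q}S_n$,
the lattice $Y$ is generated by the standard cocharacters $t_{v,1},\dots,t_{v,n}$,
and $\mathbf U_v^i=t_{v,1}\cdots t_{v,i}$. The two composites of transfer and
projection are $\#W$ on $H$ and $\sum_{w\in W}w$ on~$H'$. As $p>n$, transfer
identifies $H$ with $(H')^W$. Projection becomes $\sum w$, and $T_v^i$ becomes the
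$i$th elementary symmetric function of the~$t_{v,j}$.

Consider the summand of $H'$ on which these symmetric functions have the
generalised eigenvalues prescribed by~$\m$. It is the sum of the generalised
$Y$-eigenspaces for the $W$-translates of $(\gamma_{v,j})$. These translates are
distinct, so the summand is $\bigoplus_{w\in W}wH'_{\m_Q}$. Its space of
$W$-invariants is $H_\m$, and $\sum w$ maps $H'_{\m_Q}$ isomorphically onto this
space.
\end{proof}

\subsection{The patched complex}
Let $J_m=\m_{\cO_\infty}^m$ and $A_m=(\cO_\infty/J_m)[K_1/V_m]$. The inverse limit
of these finite local rings is $A=\cO_\infty[[K_1]]$.

\begin{defn}
For $N$ so large that $\cO_\infty/J_m$ is a quotient of $\cO_N$, put
\[C_{m,N}=\cO_\infty/J_m\otimes_{\cO[\Delta_{Q_N}]}\cC(V_mU_1(Q_N))_{\m_{Q_N}}.\]
Set $C_m=\prod_\gF C_{m,N}$ and $\Cinf=\varprojlim_mC_m$.
\end{defn}

This is the complex of $\cO_\infty[[K_0]]$-modules defined in \cite[\S3.4]{GN}.
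There the ultraproduct is written as a localisation of the product, and the limit
is taken over a system in which ours is cofinal.

\begin{prop}\label{prop:patch}
As a complex of $A$-modules, $\Cinf$ is quasi-isomorphic to a complex $P$ of
finite free modules with the following properties.
\begin{enumerate}
\item $k\otimes_AP$ is $H_*(X_{K_1U^p},k)_\m$, with zero differential.
\item $H_i(P/\ba)\cong\tH_i(X_{U^p},\cO)_\m$ and
$H_i(P/(\varpi,\ba))\cong\tH_i(X_{U^p},k)_\m$.
\item Each $H_i(\Cinf)$ is a profinite $R_\infty[[K_0]]$-module. There is a local
$\cO$-algebra map $\cO_\infty\to R_\infty$ which induces the given action of
$\cO_\infty$.
\item There is a surjection $R_\infty/\ba\to R$ for which the reduction map
$H_i(P)\to\tH_i(X_{U^p},\cO)_\m$ is $R_\infty$-linear.
\end{enumerate}
\end{prop}
\begin{proof}
By \S\ref{subsec:spaces}, the terms of $C_{m,N}$ are flat over $A_m$, and
$A_m\otimes_{A_{m+1}}C_{m+1,N}=C_{m,N}$. By Lemma~\ref{lem:iwahori}, the complexes
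$k\otimes_{A_1}C_{1,N}$, $C_{m,N}/\ba$ and $C_{m,N}/(\varpi,\ba)$ have homology
\[H_*(X_{K_1U^p},k)_\m,\qquad H_*(X_{V_mU^p},\cO/\varpi^m)_\m,\qquad
H_*(X_{V_mU^p},k)_\m,\]
compatibly with the group actions and with change of~$m$. These groups are finite
and independent of~$N$. By \S\ref{subsec:ultra}, all of these statements hold
for~$C_m$ too. Lemma~\ref{lem:tower} now gives $P$, with (1) and~(2). It also
shows that the groups $H_i(C_m)$ are finite, with inverse limit $H_i(\Cinf)$.

The tensor product defining $C_{m,N}$ is a derived one, by flatness. So
$\TT_{Q_N}$ acts on $H_i(C_{m,N})$, and hence so does the $\cO_\infty$-algebra
$R_N$. Through the maps $R_\infty\to R_N$, the ring $R_\infty$ acts on
$H_i(C_m)=\prod_\gF H_i(C_{m,N})$. This action commutes with $K_0$ and with the
transition maps. For fixed $m$, almost all the $H_i(C_{m,N})$ have the same finite
cardinality, so they are killed by a single power of $\m_{R_\infty}$. The limit
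over $m$ is therefore a profinite $R_\infty[[K_0]]$-module.

Lift the image of $x_j$ in $R_N$ to $\xi_{j,N}\in\m_{R_\infty}$, and let $\xi_j$ be
the limit along~$\gF$. Modulo any fixed power of $\m_{R_\infty}$ we have
$\xi_j\equiv\xi_{j,N}$ for almost all~$N$. Thus $\xi_j$ acts as $x_j$ on each
$H_i(C_m)$, and $x_j\mapsto\xi_j$ defines the map required in~(3).

Let $\pi_N$ be the surjection $R_\infty\to R_N\to R_N/\ba=R$, and let $\pi$ be the
pointwise limit along~$\gF$. For each $c$ there are only finitely many local
$\cO$-algebra maps $R_\infty\to R/\m_R^c$, so $\pi\equiv\pi_N\bmod\m_R^c$ for
almost all~$N$. Hence $\pi$ is a surjective homomorphism which kills the~$\xi_j$.
The reduction map
\[H_i(C_{m,N})\to H_i(X_{V_mU^p},\cO/\varpi^m)_\m\]
commutes with $\cO_N$ and with the $T_v^1$ for $v\notin S\cup Q_N$. Since $\rhobar$
is absolutely irreducible, $R_N$ is topologically generated over $\cO_N$ by
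traces~\cite{Car}, and by the Chebotarev density theorem the traces of these
$\Frob_v$ suffice. So the map is linear for $R_N\to R$. Taking the ultraproduct
and then the limit over $m$ gives~(4).
\end{proof}

\begin{rem}
The action of $R_\infty$ on homology and the map $\pi$ agree by construction with
those of~\cite{GN}. There the map $\cO_\infty\to R_\infty$ is chosen as a lift,
which again induces the given action on homology. Theorem~\ref{thm:CM} does not
involve this choice. In the setting of Theorem~\ref{thm:RT} only one choice is
possible, because $M_\infty$ will turn out to be a faithful $R_\infty$-module.
\end{rem}

\section{Applications of the acyclicity lemma to patched completed
homology}\label{sec:app}

We write $\Lambda=\cO[[K_1]]$, so that $A=\Lambda[[x_1,\dots,x_r]]$. By
Lemma~\ref{lem:grade}(1), we may compute all grades and projective dimensions with
$K_1$ in place of~$K_0$.

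\subsection{The Cohen--Macaulay property}
The following proposition includes the supplementary statement on torsion from
\cite[Prop.~4.2.1]{GN}.

\begin{prop}\label{prop:CM}
Under assumptions \emph{(a)} and \emph{(b)}, the conclusions of
Theorem~\ref{thm:CM} hold, and $x_1,\dots,x_r$ is an $M_\infty$-regular sequence
with $M_\infty/\ba\cong M$. If in addition
\begin{enumerate}
\item[(c)] $j_{k[[K_0]]}\bigl(\bigoplus_i\tH_i(X_{U^p},k)_\m\bigr)\ge l_0$,
\end{enumerate}
then $\tH_*(X_{U^p},k)_\m$ is concentrated in degree $q_0$, and neither $M$ nor
$M_\infty$ has $\varpi$-torsion.
\end{prop}
\begin{proof}
By (a), the complex $P$ of Proposition~\ref{prop:patch} lies in degrees
$[q_0,q_0+l_0]$. By (b) and Lemma~\ref{lem:acyclic}, the complex $P/\ba$ is, up to
a shift, a free resolution of $M$ over~$\Lambda$. We have $M\neq0$, since
otherwise $P/\ba$ would be contractible and $k\otimes_AP$ acyclic, contrary to
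Lemma~\ref{lem:semilocal}. So $M$ is perfect of grade $l_0$ over~$\Lambda$, which
proves Theorem~\ref{thm:CM}(1).

Put $P^{(a)}=P/(x_1,\dots,x_a)$. There are exact sequences
\[0\to H_i(P^{(a-1)})/x_a\to H_i(P^{(a)})\to H_{i-1}(P^{(a-1)})[x_a]\to0.\]
By Nakayama's lemma and descending induction on $a$, each $P^{(a)}$ has homology
only in degree~$q_0$. The cases $i=q_0+1$ and $i=q_0$ then show that
$x_1,\dots,x_r$ is regular on $M_\infty$, with quotient~$M$. In particular $P$
resolves $M_\infty$, so
\begin{equation}\label{eq:pd}
\pd_AM_\infty\le l_0.
\end{equation}

Let $A'=R_\infty[[K_1]]=\Lambda[[y_1,\dots,y_s]]$. The module $M_\infty$ is
finitely generated over $A$, hence over~$A'$. Applying Lemma~\ref{lem:variable} $s$
times shows that its quotient $M$ is perfect of grade $l_0+s$ over~$A'$. Applying
Lemma~\ref{lem:lift} $r$ times then shows that $M_\infty$ is perfect over $A'$, of
grade $l_0+s-r=b$. The same argument over $A$ gives grade $l_0+r-r=l_0$. This
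proves parts (2) and~(3) of Theorem~\ref{thm:CM}.

Under (c), Lemma~\ref{lem:acyclic} over $k[[K_1]]$ shows that $P/(\varpi,\ba)$ has
homology only in degree~$q_0$. The descending induction now applies to both
sequences $\varpi,x_1,\dots,x_r$ and $x_1,\dots,x_r,\varpi$. Both are therefore
regular on $M_\infty$, so $\varpi$ is injective on $M_\infty$ and on~$M$.
\end{proof}

\subsection{The Koszul complex and `big $R=\TT$'}
The proof of Theorem~\ref{thm:RT} needs only the first two paragraphs of the
preceding proof.

\begin{prop}\label{prop:RT}
Assume \emph{(a)}, \emph{(b)} and $j_{k[[K_0]]}(M/\m M)\ge b$. Then $M_\infty$ is a
non-empty product of copies of $R_\infty$, and the conclusions of
Theorem~\ref{thm:RT} hold. If \emph{(c)} also holds, then $\TT$ has no
$\varpi$-torsion.
\end{prop}
\begin{proof}
Since $R_\infty\to\TT$ is onto, we have
$M_\infty/(\varpi,y_1,\dots,y_s)=M/\m M$. This module is killed by the central
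regular sequence $\varpi,x_1,\dots,x_r$ of~$A$. Lemma~\ref{lem:grade}(2)
and~\eqref{eq:count} give
\[j_A(M/\m M)=j_{k[[K_1]]}(M/\m M)+r+1\ge b+r+1=l_0+(s+1).\]
By \eqref{eq:pd} and Proposition~\ref{prop:koszul}, the Koszul complex of
$\varpi,y_1,\dots,y_s$ on $M_\infty$ has no homology in positive degrees. In
particular $\Tor_1^{R_\infty}(k,M_\infty)=0$.

The profinite vector space $M_\infty/\m_{R_\infty}$ is a product $k^I$ of copies
of~$k$. The product $R_\infty^I$ is projective among profinite $R_\infty$-modules
\cite[\S1]{Bru}, so there is a continuous map $f:R_\infty^I\to M_\infty$ which is
an isomorphism modulo $\m_{R_\infty}$. It is onto by the topological form of
Nakayama's lemma. The vanishing of $\Tor_1$ gives $(\ker f)/\m_{R_\infty}=0$, so
$f$ is injective by the same lemma. Thus $M_\infty\cong R_\infty^I$, and $I$ is
non-empty because $M\neq0$.

A product of copies of a Noetherian ring is flat, which proves~(1). The sequence
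$x_1,\dots,x_r$ is regular on $R_\infty^I$, hence on its direct summand $R_\infty$,
which proves~(2). The module $M\cong(R_\infty/\ba)^I$ is flat over $R_\infty/\ba$
and has a non-zero free summand, so it is faithful and faithfully flat. The action
on it factors through the surjections $R_\infty/\ba\to R\to\TT$, which are
therefore injective. This proves~(3), and (4) follows from (2), (3)
and~\eqref{eq:count}. Finally, under (c) the module $M\cong\TT^I$ has no
$\varpi$-torsion, so neither has~$\TT$.
\end{proof}

\appendix
\section{Homological algebra}\label{app}
In this appendix rings are Noetherian on both sides and modules are finitely
generated. The Artin--Rees lemma holds for any ideal generated by central
elements. The usual proof applies, since the Rees ring is a quotient of a
polynomial ring in central variables and is therefore Noetherian.

\subsection{Grade and acyclicity}

\begin{lem}\label{lem:acyclic}
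Let $A$ be a ring.
\begin{enumerate}
\item If $\pd_AL'<j_A(L)$, then $\Hom_A(L,L')=0$.
\item Let $C$ be a chain complex in degrees $[0,e]$ whose terms have projective
dimension at most~$d$. If $j_A(H_i(C))\ge d+e$ for all $i>0$, then $H_i(C)=0$ for
all $i>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $0\to P_c\to\dots\to P_0\to L'\to0$ be a resolution by finite projective
modules, with $c<j_A(L)$. All the groups $\Ext_A^i(L,P_a)$ with $i\le c$ vanish, so
dimension shifting embeds $\Hom_A(L,L')$ in $\Ext_A^c(L,P_c)=0$. This proves~(1).

For (2), suppose that the largest $t$ with $H_t(C)\neq0$ is positive, and let $L'$
be the cokernel of $C_{t+1}\to C_t$. Then $0\to C_e\to\dots\to C_t\to L'\to0$ is
exact, so $\pd_AL'\le d+e-t<j_A(H_t(C))$. As $H_t(C)$ is a submodule of $L'$, this
contradicts~(1).
\end{proof}

The next lemma collects standard facts. Part~(2) is Rees's lemma, and part~(3) is
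due to Venjakob.

\begin{lem}\label{lem:grade}
Let $K$ be a compact $p$-adic analytic group.
\begin{enumerate}
\item The grade of a module over $\cO[[K]]$ or $k[[K]]$ is unchanged by restriction
to an open subgroup. So is its projective dimension, if the index is prime to~$p$.
\item If a central non-zero-divisor $z$ of a ring $A$ kills $L$, then
$j_A(L)=j_{A/z}(L)+1$.
\item For each $g$, the class of $\cO[[K]]$-modules of grade at least $g$ is closed
under submodules, quotients and extensions.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A_0\subset A$ be the two Iwasawa algebras. Then $A$ is finite free over
$A_0$, and $A\cong\Hom_{A_0}(A,A_0)$ since induction and coinduction agree. Hence
$\Ext_A^i(L,A)\cong\Ext_{A_0}^i(L,A_0)$. Restriction and induction preserve
projective resolutions, and if the index is prime to $p$ then averaging makes $L$ a
summand of $A\otimes_{A_0}L$.

(2) We have $\RHom_A(A/z,A)\cong(A/z)[-1]$. By adjunction,
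$\Ext_A^{i+1}(L,A)\cong\Ext_{A/z}^i(L,A/z)$ for all~$i\in\Z$.

(3) Let $H\subset K$ be an open torsion-free pro-$p$ subgroup. As
$\Hom_{\Z_p}(\cO,\Z_p)\cong\cO$, the argument of (1) lets us compute grades over
$\Z_p[[H]]$. This ring is Auslander regular \cite[Thm.~3.26]{Ven}. Over such a ring
the grade of the middle term of a short exact sequence is the minimum of the grades
of the outer terms \cite[Prop.~3.6]{Ven}.
\end{proof}

\subsection{Koszul complexes}

\begin{prop}\label{prop:koszul}
Let $A=\cO[[K]]$ with $K$ a compact $p$-adic analytic group. Let $L$ be an
$A$-module with $\pd_AL\le d$, and let $z_1,\dots,z_e$ be commuting endomorphisms
of~$L$. If
\[j_A\bigl(L/(z_1,\dots,z_e)L\bigr)\ge d+e,\]
then the Koszul complex $C$ of $z_1,\dots,z_e$ on $L$ has no homology in positive
degrees.
\end{prop}
\begin{proof}
Regard $L$ as a module over the polynomial ring $A[z_1,\dots,z_e]$, and put
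$I=(z_1,\dots,z_e)$. Let $\cS$ be the class of $A$-modules of grade at least $d+e$,
which has the closure properties of Lemma~\ref{lem:grade}(3). Each $I^cL/I^{c+1}L$
is a quotient of a finite sum of copies of $L/IL$. So $L/I^cL$ lies in $\cS$ for
all $c$, and hence so does $C_i/I^cC_i$.

Let $Z_i\subset C_i$ be the module of cycles. By the Artin--Rees lemma,
$Z_i\cap I^cC_i\subset IZ_i$ for some~$c$. Since $I$ kills Koszul homology, $H_i(C)$
is a quotient of $Z_i/(Z_i\cap I^cC_i)$, which is a submodule of $C_i/I^cC_i$. Thus
$H_i(C)$ lies in $\cS$, and Lemma~\ref{lem:acyclic}(2) applies.
\end{proof}

\subsection{Adding and removing variables}
These two lemmas are used only for Theorem~\ref{thm:CM}. The first rests on the
classical characteristic exact sequence of an endomorphism.

\begin{lem}\label{lem:variable}
Let $A$ be a ring, and let $L$ be an $A[[t]]$-module which is finitely generated
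and perfect of grade $g$ over~$A$. Then $L$ is perfect of grade $g+1$ over
$A[[t]]$.
\end{lem}
\begin{proof}
If $E$ is a left or right $A$-module with an endomorphism $\tau$, then
$0\to E[t]\xrightarrow{t-\tau}E[t]\to E\to0$ is an exact sequence of
$A[t]$-modules, where $t$ acts on the last term as~$\tau$. By the Artin--Rees lemma
it stays exact on $t$-adic completion. In particular $t-\tau$ is injective on
$E[[t]]$.

Take $E=L$, with $\tau$ the action of~$t$. Being finitely generated over $A[[t]]$,
the module $L$ is $t$-adically complete. We obtain an exact sequence
\[0\to L[[t]]\xrightarrow{t-\tau}L[[t]]\to L\to0.\]
By flat base change, $L[[t]]=A[[t]]\otimes_AL$ has projective dimension at
most~$g$, and
\[\Ext^i_{A[[t]]}(L[[t]],A[[t]])=\Ext_A^i(L,A)[[t]].\]
Hence $\pd_{A[[t]]}L\le g+1$, and $\Ext^i_{A[[t]]}(L,A[[t]])$ vanishes for $i<g$.
For $i=g$ it is the kernel of $t-\tau^*$ on $\Ext_A^g(L,A)[[t]]$, which is zero by
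the first paragraph.
\end{proof}

\begin{lem}\label{lem:lift}
Let $A$ be a local ring with residue field $k$, and let $z\in\m_A$ be a central
element which is injective on an $A$-module~$L$. If $L/zL$ is perfect of grade
$g+1$ over $A$, then $L$ is perfect of grade $g$ over~$A$.
\end{lem}
\begin{proof}
For any module $E$, the long exact sequence gives injections
\[\Ext_A^i(L,E)/z\hookrightarrow\Ext_A^{i+1}(L/zL,E).\]
With $E=A$ and $i<g$, Nakayama's lemma shows that $j_A(L)\ge g$. With $E=k$ and
$i=g+1$ we get $\Ext_A^{g+1}(L,k)=0$, so a minimal free resolution of $L$ has length
at most~$g$.
\end{proof}

\end{document}
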